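\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\title{Rectangle Coincidences in Piecewise Smooth Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbf{R}}

\begin{document}

\maketitle
\begin{abstract}
We prove that every piecewise smooth Jordan loop $\gamma$ without cusps satisfies Schwartz's inequality $M(\gamma)\geq \Delta(\gamma)/2-1$. Here $M$ counts congruences among the inscribed rectangles and $\Delta$ counts stable diameters. We assume neither genericity nor analyticity, and we show that the bound is attained for every value of $M$. The main step is a rigidity result: if $M(\gamma)$ is finite, then every continuum of inscribed rectangles is locally connected.
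\end{abstract}

\section{Introduction}

A rectangle is {\it inscribed\/} in a Jordan loop if its vertices lie on the loop, in any order. The study of such figures goes back to the Square Peg Problem of Toeplitz, which is surveyed in [{\bf M\/}]. Greene and Lobb [{\bf GL1\/}] found inscribed rectangles of all aspect ratios in every smooth loop, and Asano and Ike [{\bf AI\/}] did the same for rectifiable loops. This paper is about a question of Schwartz [{\bf S1\/}]: how many of the inscribed rectangles are forced to be congruent?

Let $I$ be the set of unlabeled, nondegenerate rectangles inscribed in a loop $\gamma$. For $T\subset I$ define
$$M(T)=\sum (n-1).$$
The sum runs over the congruence classes that occur in $T$, and $n\leq\infty$ is the number of members of $T$ in the class. We call $M(\gamma)=M(I)$ the number of {\it coincidences\/}.

We call $\gamma$ {\it piecewise smooth\/} if it consists of finitely many closed regular $C^\infty$ arcs and has no cusps. That is, the two one-sided unit tangents at a break point are never opposite. We call the break points {\it corners\/}, and we parametrize $\gamma$ by arc length.

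The chords of $\gamma$ form an open M\"obius band, on which we have the function $\delta(s,t)=|\gamma(s)-\gamma(t)|^2$. A chord is a {\it diameter\/} if, for each of the variables $s$ and $t$, the number $0$ lies weakly between the two one-sided partial derivatives of $\delta$. On a smooth loop, the diameters are the chords perpendicular to $\gamma$ at both ends.

Let $B$ be a smooth closed disk of chords with no diameter on its boundary. The {\it index\/} of $B$ is the winding number along $\partial B$ of
\begin{equation}
\label{grad}
\big(\delta(s+h,t)-\delta(s,t),\ \delta(s,t+h)-\delta(s,t)\big)
\end{equation}
for small $h>0$. We call $B$ {\it stable\/} if its index is odd, and we let $\Delta(\gamma)$ be the supremum of the number of pairwise disjoint stable disks. If there are finitely many diameters, $\Delta(\gamma)$ is just the number of diameters of odd index.

Schwartz [{\bf S1\/}] bounded the number of coincidences below by $2(\Delta_+-2)$ for generic polygons, where $\Delta_+$ counts only the diameters of one orientation type. (We discuss his normalization below.) He obtained $\frac{1}{16}(\Delta_+-2)$ for polygons with no {\it tricky\/} diameter, meaning one that joins two vertices and is perpendicular to an edge at one of them. The later version [{\bf S2\/}] has the inequality in the form $M\geq\Delta/2-1$, so this form is also due to Schwartz. We have seen only the opening of [{\bf S2\/}]; as far as we know, its proof too concerns polygons. Here is our main result.

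\begin{theorem}
\label{main}
Every piecewise smooth Jordan loop satisfies
$$M(\gamma)\geq \Delta(\gamma)/2-1.$$
In particular, if $\Delta(\gamma)$ is infinite then so is $M(\gamma)$.
\end{theorem}

This applies to all $C^\infty$ loops and to all polygons. A polygon diameter that is not tricky either has index $\pm1$ or runs between two parallel edges that face each other, and in the second case $M=\infty$. So Theorem \ref{main} contains the bound of [{\bf S1\/}] for non-generic polygons, with a better constant. For smooth loops it has a simple reformulation.

\begin{corollary}
\label{extrema}
Suppose that $\gamma$ is smooth and has finitely many diameters, of which $k$ are local maxima or minima of chord length. Then $M(\gamma)\geq k-1$.
\end{corollary}

The bound cannot be raised for any even value of $\Delta$.

\begin{theorem}
\label{sharp}
For each $k\geq0$ there is a nonempty open set of polygons with $M=k$ and $\Delta=2k+2$.
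\end{theorem}

The generic bound in [{\bf S1\/}] should be read as counting each coincidence four times, once for each labeling. The sum over ordered pairs of side lengths written there counts a non-square coincidence only twice. With that definition, our examples show that $2(\Delta_+-2)$ has to be replaced by $\Delta_+-2$.

For a generic polygon [{\bf S3\/}] or a generic smooth loop [{\bf GL2\/}], the inscribed rectangles form a $1$-manifold. In that setting Schwartz finds coincidences by means of an integral formula, similar to one of Tao [{\bf T\/}]. We use this formula, and also his division of arcs into null and hyperbolic ones. For a general loop, however, $I$ is only known to be a closed set, and it is not clear that it contains any arcs. Approximating $\gamma$ by generic loops does not settle the matter, because two congruent rectangles can merge in the limit. Our way around this is the following result.

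\begin{theorem}
\label{peano}
If $\gamma$ is piecewise smooth and $M(\gamma)<\infty$, then every compact connected subset of $I$ is locally connected, and hence arcwise connected.
\end{theorem}

We prove Theorem \ref{peano} in \S 2. In \S 3 we extend the integral formula to arcs that need not be rectifiable. In \S 4 we count the coincidences, allowing the arcs to run into each other.

One would like to have the inequality for all Jordan loops, with a topological definition of $\Delta$. We do not prove this. Our argument uses infinite differentiability in Lemma \ref{flat}, and it does not cover $C^1$ loops or loops with cusps.

\newpage

\section{The Space of Rectangles}

\subsection{Patches}

A {\it labeled\/} rectangle has its vertices $z_1,z_2,z_3,z_4$ listed counterclockwise. The labeled inscribed rectangles form a $4$-fold cover $\widetilde I$ of $I$. When $z_j\in\gamma$ we write $z_j=\gamma(s_j)$. The {\it shape\/} of a labeled rectangle is the point
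$$Z=(X,Y)=(|z_2-z_1|,\ |z_3-z_2|)$$
of the positive quadrant. Let $\eta=\frac12(x\,dy-y\,dx)$ and $\omega=d\eta$. On the manifold of all labeled rectangles in the plane we have
\begin{equation}
\label{sweep}
Z^*\eta=z_1^*\eta-z_2^*\eta+z_3^*\eta-z_4^*\eta .
\end{equation}
This is the differential form of Schwartz's formula. To check it, let $m$ be the center and put $d_\pm=\frac12(X\pm iY)e^{i\phi}$, so that $z_3,z_1=m\pm d_+$ and $z_2,z_4=m\pm d_-$. The right side is $2d_+^*\eta-2d_-^*\eta$. The terms in $d\phi$ cancel, and what remains is $Z^*\eta$.

Let $R\in\widetilde I$. Declare one vertex $z_k$ to be {\it free\/}, and consider the rectangles near $R$ whose other three vertices lie on $\gamma$. They are cut out by one equation, which says that these three points form a right angle. The derivative of this equation with respect to $s_j$ is
$$\pm\gamma'(s_j)\cdot(z_j-z_k).$$
Suppose that, for some $j\neq k$, the point $z_j$ is not a corner and the normal line to $\gamma$ at $z_j$ misses $z_k$. Then we can solve for $s_j$. The rectangles in question form an open disk $\Sigma$, with the remaining two parameters as coordinates. We call $\Sigma$ a {\it patch\/}.

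At most two coordinate lines, coming from corners, divide $\Sigma$ into sectors. The vertices and $Z$ are smooth on each closed sector, and hence Lipschitz. If the three non-free vertices avoid the corners, we call $\Sigma$ a {\it smooth patch\/}. We take patches so small that distinct points give distinct unlabeled rectangles.

Near $R$, the space $\widetilde I$ is the subset of $\Sigma$ where $z_k\in\gamma$. Differentiating Equation \ref{sweep} gives
\begin{equation}
\label{jac}
Z^*\omega=\pm z_k^*\omega \qquad \text{on } \Sigma .
\end{equation}
A line contains at most two vertices of a rectangle. Hence every $R\in\widetilde I$ lies in a patch, apart from the finitely many whose four vertices are all corners.

\subsection{Shrinking a Continuum}

From now until the end of \S \ref{count} we assume that $M(\gamma)<\infty$.

A {\it continuum\/} is a compact connected metric space with more than one point. Each point of a continuum $C$ lies in arbitrarily small subcontinua. To {\it shrink\/} $C$ is to replace it by a subcontinuum. Given a closed condition, we can shrink $C$ so that the condition holds either everywhere or nowhere on $C$. We also use a consequence of Sard's Theorem: a smooth function whose differential vanishes on a connected set is constant on that set.

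Since $M(\gamma)<\infty$, the shape $Z$ is not constant on any continuum in $\widetilde I$. Nor can two vertices both be constant on such a continuum. If they were adjacent, the other two vertices would trace out parallel segments of $\gamma$ facing each other. If they were opposite, the other two would trace out antipodal arcs of a circle. In either case we could slide a rigid rectangle along these arcs and get $M(\gamma)=\infty$.

\begin{lemma}
\label{prepare}
After shrinking and cyclic relabeling, any continuum $C\subset\widetilde I$ has the following properties.
\begin{enumerate}
\item $C$ lies in a smooth patch $\Sigma$ with free vertex $z_1$.
\item None of $s_2,s_3,s_4$ is constant on any subcontinuum of $C$.
\item Either $z_1$ is constant on $C$ or it avoids the corners.
\end{enumerate}
\end{lemma}

\startproof
If no vertex is constant on any subcontinuum, shrink $C$ so that all the vertices avoid the corners, and use any patch. Otherwise, shrink and relabel so that $z_1$ is constant. Then Property 2 holds, so we can arrange that $z_2,z_3,z_4$ avoid the corners. Suppose that the normals at $z_2$ and $z_4$ pass through $z_1$ everywhere on $C$. Then $|\gamma(s)-z_1|$ is constant on each of the intervals $s_2(C)$ and $s_4(C)$, and so $Z$ is constant on $C$. This is impossible. Hence some point of $C$ lies in a smooth patch with free vertex $z_1$, and we shrink $C$ about that point.
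\endproof

In this situation we define a smooth function $F$ on $\Sigma$ which vanishes on $\widetilde I\cap\Sigma$. If $z_1$ avoids the corners, $F$ is the signed distance from $z_1$ to $\gamma$. If $z_1$ sits at a corner, we extend the two arcs of $\gamma$ smoothly past the corner, and $F$ is the product of the signed distances from $z_1$ to the two extensions.

\subsection{Flat Continua}

The next lemma is related to Lie's theorem on double translation surfaces. The computation in Case 3 is a formal version of the classical argument for the converse of Abel's theorem; see [{\bf PP\/}, Ch. 4].

\begin{lemma}
\label{flat}
Let $C$ be as in Lemma \ref{prepare}. If $F$ vanishes to infinite order at every point of $C$, then $\widetilde I$ is a smooth arc near some point of $C$.
\end{lemma}

\startproof
In the corner case, shrink $C$ so that one factor of $F$ vanishes to infinite order throughout $C$, and let $\gamma_1$ be the corresponding extended arc. Otherwise let $\gamma_1=\gamma$. Put $\gamma_j=\gamma$ for $j=2,3,4$. On $\Sigma$, let $s_1$ be the parameter of the point of $\gamma_1$ nearest to $z_1$. We write $\equiv$ for equality to infinite order at each point of $C$. Thus $z_j\equiv\gamma_j(s_j)$ for all $j$. By Equation \ref{jac},
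$$z_1^*\omega\equiv0,\qquad Z^*\omega\equiv 0 .$$

Define the space curves $e_j=(-1)^j(\gamma_j,|\gamma_j|^2)$ in $\R^3$. The diagonals of a rectangle have the same midpoint and the same length, so
\begin{equation}
\label{abel}
e_1(s_1)+e_2(s_2)+e_3(s_3)+e_4(s_4)\equiv0 .
\end{equation}
At a point of $C$, the tangents $e_i'$ and $e_j'$ are parallel exactly when $\gamma_i$ and $\gamma_j$ are both perpendicular to $\overline{z_iz_j}$. So no three of the tangents are parallel. The linear system $\sum e_j'\,ds_j=0$ therefore has rank at least $2$, and the tangent plane of $\Sigma$ is its whole solution space. It follows that no $ds_j$ vanishes on this plane. It also follows that, for $\{i,j,k,l\}=\{1,2,3,4\}$, the forms $ds_i,ds_j$ are independent exactly when $e_k',e_l'$ are independent.

Note also that $dZ\neq0$ everywhere on $\Sigma$. A vector in its kernel is an infinitesimal rigid motion which moves $z_2,z_3,z_4$ tangentially to $\gamma$. At least two of the three normal lines are distinct, and they impose independent conditions on the $3$-dimensional space of such motions.

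\medskip
\noindent
{\bf Step 1:\/} We show that, after shrinking $C$, the curve $\gamma$ is real analytic near $s_2(C)$, $s_3(C)$ and $s_4(C)$.

It suffices to arrange that the Taylor series of $\gamma$ has positive radius of convergence at each point of these three intervals. Indeed, each interval is then covered by the closed sets
$$\{s:\ |\gamma^{(n)}(s)|\leq N^{n+1}n!\ \text{ for all } n\},\qquad N=1,2,\ldots$$
By Baire's Theorem one of these sets contains a subinterval, and $\gamma$ is analytic there. Using Property 2, we can shrink $C$ in this way for $s_2,s_3,s_4$ in turn. In particular, it suffices to show that each arc $\gamma(s_j(C))$ lies in a line or a circle.

Shrink $C$ so that each pair of tangents is parallel everywhere or nowhere on $C$. There are three cases.

\medskip
\noindent
{\bf Case 1:\/} $e_i',e_j'$ are parallel and $e_k',e_l'$ are not. We show that this cannot happen. Let $L=|z_i-z_j|^2$. Then $dL=0$ on $C$. The functions $s_i,s_j$ are local coordinates, and in these coordinates the mixed partial of $L$ equals $\pm2$ on $C$. So $C$ lies locally in a smooth curve, and hence contains a smooth arc. The tangent to this arc lies in the kernel of the nonzero Hessian of $L$.

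Now $L$ is $X^2$, $Y^2$ or $X^2+Y^2$. Choose $L'\in\{X,Y\}$ so that $(L,L')$ are coordinates on the quadrant. Since $dZ\neq0$, we have $dL'\neq0$ on $C$. Differentiating $dL\wedge dL'\equiv0$ shows that the line $\ker dL'$ lies in the kernel of the Hessian, and so equals it. Hence both $L$ and $L'$ are constant on our arc. Then $Z$ is constant there, a contradiction.

\medskip
\noindent
{\bf Case 2:\/} $e_i',e_j'$ are parallel and so are $e_k',e_l'$. Suppose that $\overline{z_iz_j}$ and $\overline{z_kz_l}$ are the diagonals. At points of $C$ the differential of the center is perpendicular to both diagonals, so it vanishes. The differential of the length of a diagonal vanishes too. By Sard's Theorem, the circumscribed circle is constant on $C$.

Suppose instead that they are opposite sides. Then, to first order, all four vertices move along the two lines containing the other two sides. These two lines have zero differential on $C$, so they are constant on $C$. In both situations each $\gamma(s_j(C))$ lies in a circle or a line.

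\medskip
\noindent
{\bf Case 3:\/} No two tangents are parallel. Then the $ds_j$ are pairwise independent. Shrink $C$ and choose linear coordinates on $\R^3$ so that
$$e_j'=x_j'\,(1,p_j,q_j),$$
with $x_j'\neq0$ and with $p_1,\ldots,p_4$ distinct. Here $x_j$ is the first coordinate of $e_j$, and $x_j,p_j,q_j$ are functions of $s_j$. Define smooth functions $a,b$ near $C$ by requiring $q_j=ap_j+b$ for $j=1,2$. Apply the covector $(-b,-a,1)$ to the differential of Equation \ref{abel}. Since $ds_3,ds_4$ are independent, we get $q_j\equiv ap_j+b$ for all $j$. Differentiating,
\begin{equation}
\label{web}
\lambda_j\,ds_j\equiv p_j\,da+db,\qquad \lambda_j=q_j'-ap_j'.
\end{equation}

Suppose that $da\wedge db=0$ throughout $C$. At each point of $C$ the four forms $\lambda_jds_j$ then lie on one line, so at least three of the $\lambda_j$ vanish. This forces $da=db=0$. Hence $a$ and $b$ are constant on $C$, and each $e_j$ is a plane curve over the interval $s_j(C)$. This means that $\gamma(s_j(C))$ lies in a circle or a line.

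Otherwise, shrink $C$ so that $da\wedge db\neq0$. Fix a point of $C$ and work with formal power series in the coordinates $(a,b)$ at that point. By Equation \ref{web} no $\lambda_j$ vanishes there, and
$$dx_j=u_j(p_j\,da+db),\qquad u_j=x_j'/\lambda_j\neq0 .$$
Put $m_n=\sum_j u_jp_j^n$. Each form $p_j^n\,dx_j$ depends only on $s_j$, so it is closed. Summing over $j$, we see that $m_{n+1}\,da+m_n\,db$ is closed. That is,
$$\partial_b m_{n+1}=\partial_a m_n .$$
Equation \ref{abel} gives $\sum dx_j=0$, so $m_0=0$. Therefore $\partial_b^nm_n=\partial_a^nm_0=0$ for all $n$.

Now restrict to the line $a=\mathrm{const}$ through our point. There each $m_n$ is a polynomial in $b$. The map
$$(u_1,\ldots,u_4,p_1,\ldots,p_4)\mapsto(m_0,\ldots,m_7)$$
has Jacobian $\pm\prod u_j\prod_{i<j}(p_i-p_j)^4\neq0$, by the confluent Vandermonde formula. By the analytic inverse function theorem, $u_j$ and $p_j$ are convergent series in $b$. So is
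$$de_j/db=u_j\,(1,p_j,ap_j+b).$$
Thus the formal curve $\gamma_j$ has a convergent parametrization by $b$. This parametrization is regular because $ds_j/db=1/\lambda_j$. Hence the Taylor series of $\gamma_j$ in arc length converges. This completes Step 1.

\medskip
\noindent
{\bf Step 2:\/} Choose $R\in C$. By Step 1, the patch $\Sigma$ and the maps $z_1$ and $Z$ are analytic near $R$. The form $z_1^*\omega$ vanishes to infinite order at $R$, so it vanishes identically near $R$, and so does $Z^*\omega$. Since $dz_1\neq0$ at $R$ and $dZ\neq0$, both maps have rank exactly $1$ near $R$.

Replace $\Sigma$ by a small box about $R$ foliated by the level arcs of $z_1$. Then $\widetilde I\cap\Sigma$ is a union of leaves. Let $E$ be the leaf through $R$. Since $Z$ is not constant on $E$, some level curve of $Z$ crosses $E$ transversely. This curve consists of congruent rectangles, and it meets every leaf close to $E$. Since $M(\gamma)<\infty$, only finitely many of these leaves lie in $\widetilde I$. Hence $\widetilde I$ coincides with $E$ near $R$.
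\endproof

\subsection{Local Connectivity}

A {\it continuum of convergence\/} is a continuum $C$ which is the Hausdorff limit of pairwise disjoint continua $C_n$. Every point of $C$ lies in arbitrarily small continua of convergence. To see this, intersect the $C_n$ with a small closed ball about the point, take components that come close to the point, and pass to a subsequence. These components reach the boundary of the ball, so their limit is not a single point.

We use the classical fact that a continuum containing no continuum of convergence is locally connected, and hence arcwise connected [{\bf N\/}, Theorems 5.12 and 8.23]. So Theorem \ref{peano} follows from the next lemma.

\begin{lemma}
\label{noconv}
$I$ contains no continuum of convergence.
\end{lemma}

\startproof
If it did, we could lift a small one to $\widetilde I$. Let $C$ be a subcontinuum of the lift, chosen as in Lemma \ref{prepare}. Suppose that $F$ vanishes to finite order $m$ at $R\in C$. Choose coordinates $(x,y)$ on $\Sigma$ so that $\partial_x^mF$ and $\partial_y^mF$ are both nonzero on a small box about $R$. By Rolle's Theorem, each coordinate line in the box contains at most $m$ points of $\widetilde I$. On the other hand, the box contains a continuum of convergence, and one of the coordinates is not constant on it. So some coordinate line meets infinitely many of the disjoint approximating continua. This is a contradiction.

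Hence $F$ vanishes to infinite order along $C$. By Lemma \ref{flat}, $\widetilde I$ is an arc near some point of $C$. But an arc contains no continuum of convergence.
\endproof

\begin{lemma}
\label{dense}
Every topological arc in $\widetilde I$ contains a smooth subarc.
\end{lemma}

\startproof
Shrink the arc as in Lemma \ref{prepare}. If $F$ vanishes to infinite order along it, apply Lemma \ref{flat}. Otherwise choose a point of the arc where the order $m$ of $F$ is smallest. Some partial derivative of $F$ of order $m-1$ has nonzero differential at this point, and it vanishes on the whole arc. So the arc lies locally in a smooth curve.
\endproof

\newpage

\section{The Integral Formula}

\subsection{Bridges}

Let $\overline I$ be the closure of $I$ in the Hausdorff metric on vertex sets. This is a compact space.

\begin{lemma}
\label{limits}
Every point of $\overline I-I$ is a diameter. The lengths of the diameters form a set of measure zero.
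\end{lemma}

\startproof
First we rule out inscribed rectangles shrinking to a point $w$. If the one-sided tangents at $w$ agree, all chords near $w$ are nearly parallel, and there are no right angles. Otherwise the same reasoning puts exactly two vertices on each of the two arcs leaving $w$. These arcs lie in narrow cones with non-parallel axes, so the two resulting chords are neither parallel nor crossing. Hence they are neither opposite sides nor diagonals, which is impossible.

So a point of $\overline I-I$ is a chord, and it is a limit of thin rectangles. For a short side of a thin rectangle, the vector $(\gamma(s')-\gamma(s))/(s'-s)$ is an average of unit tangents and is perpendicular to the long side. In the limit, some convex combination of the one-sided tangents at each end is perpendicular to the chord. This says that the chord is a diameter.

The corners divide the space of chords into finitely many smooth strata, and a diameter is a critical point of $\delta$ on its stratum. The last statement now follows from Sard's Theorem.
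\endproof

A {\it bridge\/} is a closed subset of $I$ homeomorphic to $\R$. We always fix a lift of it to $\widetilde I$. Each end of a bridge accumulates on a connected set of diameters, and by Lemma \ref{limits} these all have the same length. So along each end $Z$ converges to a point of the positive $X$-axis or the positive $Y$-axis. Following Schwartz, we call the bridge {\it null\/} if both ends go to the same axis, and {\it hyperbolic\/} otherwise. The goal of this chapter is the following result.

\begin{theorem}
\label{bridge}
Let $J$ be a bridge on which $Z$ is injective. Then $J$ is hyperbolic, and the region that $Z(J)$ cuts off from the quadrant has the same area as the region bounded by $\gamma$.
\end{theorem}

\subsection{The Local Version}

Let $\sigma$ be a continuous path in the plane. Close it up by joining both endpoints to the origin with segments. We call $\sigma$ {\it summable\/} if its image has measure zero and the winding number function of the resulting loop is integrable. In this case let $\langle\sigma\rangle$ be the integral of that function. This quantity is additive under concatenation, and it equals $\int_\sigma\eta$ when $\sigma$ is rectifiable.

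Put $f(s)=\int_0^s\gamma^*\eta$. A path $\gamma(s(t))$, $t\in[0,1]$, is homotopic within $\gamma$ to a rectifiable path. So it is summable, with value $f(s(1))-f(s(0))$. Along a path in $\widetilde I$ we choose continuous real parameters $s_j$ and define
$$A=f(s_1)-f(s_2)+f(s_3)-f(s_4).$$
We write $[A]_J$ for the change in $A$ along an oriented arc $J$.

\begin{lemma}
\label{local}
Let $J\subset\widetilde I$ be a compact topological arc in a patch $\Sigma$. Suppose that each endpoint of $J$ can be reached by a rectifiable arc in $\Sigma-J$. Then $Z(J)$ is summable and $\langle Z(J)\rangle=[A]_J$.
\end{lemma}

\startproof
Let $z_k$ be the free vertex. The set $z_k(J)\subset\gamma$ has measure zero. By the area formula for Lipschitz maps, $z_k^*\omega=0$ almost everywhere on $J$, with respect to area on $\Sigma$. Equation \ref{jac} and the area formula now show that $Z(J)$ has measure zero.

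An arc does not separate a disk. So there is a rectifiable arc $\beta$ such that $J\cup\beta$ is a Jordan curve, bounding a domain $D\subset\Sigma$. Let $g$ be one of the maps $Z,z_1,z_2,z_3,z_4$. The image $g(\partial D)$ has measure zero. Its winding number about almost every point is the signed number of preimages in $D$. By change of variables, $g(\partial D)$ is summable and
$$\langle g(\partial D)\rangle=\int_Dg^*\omega .$$
Hence, by the differential of Equation \ref{sweep},
$$\langle Z(\partial D)\rangle=\sum_j(-1)^{j+1}\langle z_j(\partial D)\rangle .$$
The same identity holds with $\beta$ in place of $\partial D$, because we can integrate Equation \ref{sweep} along $\beta$. Subtracting the two identities gives the result.
\endproof

\subsection{The Global Version}

Now we prove Theorem \ref{bridge}. Let $\alpha$ be the area bounded by $\gamma$. If $\ell$ is the length of $\gamma$, then $f(s+\ell)=f(s)\pm\alpha$.

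First we compute $[A]_J$. The cyclic order of the vertices along $\gamma$ is constant on $J$. At an end where $Y\to0$, an arc of $\gamma$ from $z_1$ to $z_4$ containing no other vertex shrinks to a point, and so does such an arc from $z_2$ to $z_3$. The cyclic order determines these arcs. So $s_1-s_4$ and $s_3-s_2$ tend to multiples of $\ell$, and these multiples are the same at any such end of $J$. The case $X\to0$ is similar. Hence $[A]_J=0$ if $J$ is null.

If $J$ is hyperbolic, every side of the rectangle joins two vertices that are consecutive on $\gamma$. Reversing $\gamma$ if necessary, we can take
$$s_1<s_2<s_3<s_4<s_1+\ell .$$
Then $A\to0$ at the end where $X\to0$, and $|A|\to\alpha$ at the end where $Y\to0$. So $|[A]_J|=\alpha$.

The curve $Z(J)$, together with parts of the axes, bounds a Jordan domain $U$. (If both ends have the same limit, the closure of $Z(J)$ bounds $U$ by itself.) Since $U$ has positive area, it remains to prove that
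\begin{equation}
\label{global}
\mathrm{area}(U)=|[A]_J| .
\end{equation}

Let $S$ be the finite set of rectangles in $J$ whose vertices are all corners. Let $\rho$ be the distance function, in the quadrant, to the union of $Z(S)$ and the axes. Choose a base point in each component of $J-S$. For small $\epsilon>0$, let $J_\epsilon$ be the union of the closures of those components of $\{\rho\circ Z>\epsilon\}\cap J$ that contain the base points. These are finitely many compact arcs, and they exhaust $J-S$ as $\epsilon\to0$.

Cover $J-S$ by countably many patches. By Sard's Theorem, almost every small $\epsilon$ is a regular value of $\rho\circ Z$ on every smooth stratum of every one of these patches. For such $\epsilon$, each endpoint of $J_\epsilon$ can be reached by a smooth arc on which $\rho\circ Z<\epsilon$. By Lemma \ref{dense}, we can cut $J_\epsilon$ at interior points of smooth subarcs so that each piece lies in a patch. A cut point can be reached along the neighboring piece. So Lemma \ref{local} applies to every piece.

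Join each endpoint of $Z(J_\epsilon)$ to the nearest point of $\{\rho=0\}$ by a segment of length $\epsilon$. Since $Z$ is injective, this produces an embedded arc $\sigma_\epsilon$ with endpoints on the axes. The segments contribute $O(\epsilon)$ to $\langle\sigma_\epsilon\rangle$, and $A$ is continuous on $J$ with limits at the ends. Therefore
$$\langle\sigma_\epsilon\rangle\to[A]_J\qquad\text{as }\epsilon\to0 .$$
The winding number functions of the $\sigma_\epsilon$ take values in $\{0,\pm1\}$ and have uniformly bounded support. The paths $\sigma_\epsilon$ converge uniformly to the closure of $Z(J)$, which has measure zero. By dominated convergence, $|\langle\sigma_\epsilon\rangle|\to\mathrm{area}(U)$. This proves Equation \ref{global}, and with it Theorem \ref{bridge}.

\newpage

\section{Counting Coincidences}

\subsection{Parity}

Let $B_1,\ldots,B_r$ be pairwise disjoint stable disks. Form a space $\widehat I$ from $\overline I$ by collapsing each set $\overline I\cap B_i$ to a point $b_i$, and collapsing the rest of $\overline I-I$ to a point $*$. If one of these sets is empty, we add the corresponding point as an isolated point. No $\partial B_i$ contains a diameter, so the collapsed sets are disjoint and compact. Hence $\widehat I$ is compact and metrizable.

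\begin{lemma}
\label{parity}
A component of $\widehat I$ that does not contain $*$ contains an even number of the $b_i$.
\end{lemma}

\startproof
The component lies in an open and closed set $K$ which contains neither $*$ nor any further $b_i$. Let $N$ be the $4$-manifold of $4$-point subsets of the parameter circle. The loop $\gamma$ maps $N$ continuously into the manifold of $4$-point subsets of the plane. There the rectangles form a closed submanifold $W$ of codimension $3$, and the preimage of $W$ is $I$.

Lift each $B_i$ to the $(s,t)$-plane. Let $T_i\subset N$ consist of the sets
$$\{s,\ s+\tau h,\ t,\ t+(1-\tau)h\},\qquad (s,t)\in B_i,\quad 0<\tau<1,\quad 0<h\leq\epsilon .$$
Let $H_i\subset T_i$ be the $3$-dimensional face $h=\epsilon$. By Lemma \ref{limits}, the following statements hold for small $\epsilon$ and for each $b_i\in K$. Every rectangle in $T_i$ belongs to $K$, and none has $(s,t)\in\partial B_i$. Also, removing from $K\cap I$ the rectangles in the sets $T_i-H_i$ leaves a compact set.

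Near this compact set, perturb our map to be smooth and transverse to $W$, also along the $H_i$. The preimage of $W$ becomes a compact $1$-manifold with boundary on the $H_i$. So the mod $2$ intersection numbers of $W$ with the faces $H_i$, for $b_i\in K$, add up to zero. It remains to show that each of these numbers is $1$.

On $H_i$ let $v=\gamma(s+\tau\epsilon)-\gamma(s)$ and $w=\gamma(t+(1-\tau)\epsilon)-\gamma(t)$. Let $u$ be the vector from the midpoint of the second of these short chords to the midpoint of the first. Near the image of $H_i$, the manifold $W$ is cut out transversely by the three components of
$$G=(u\cdot v,\ -u\cdot w,\ |v|-|w|).$$
So we want the degree of $G$ on $B_i\times[0,1]$.

The third component is negative at $\tau=0$ and positive at $\tau=1$. At each point of $\partial B_i$ there is a variable, say $s$, for which both one-sided derivatives of $\delta$ have the same nonzero sign. Near this point, for small $\epsilon$ and $h$ and all $\tau\in(0,1)$, this is also the sign of $u\cdot v$ and of the first component of (\ref{grad}). The same holds for $t$, with $-u\cdot w$ and the second component. Hence we can deform the third component of $G$ linearly to $2\tau-1$ without creating zeros on the boundary. The degree is then the winding number of $(u\cdot v,-u\cdot w)$ along $\partial B_i\times\{1/2\}$. By the agreement of signs this is the index of $B_i$, which is odd.
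\endproof

\subsection{Even Forests}
\label{count}

An {\it even forest\/} is a closed subset of $I$ homeomorphic to a finite forest with its leaves removed, in which every remaining vertex has even valence. Its number of ends is even. Any two ends of one component are joined by a bridge.

\begin{lemma}
\label{exists}
There is an even forest with at least $r$ ends.
\end{lemma}

\startproof
A continuum of convergence in $\widehat I$ would give a small one avoiding the finite set $\widehat I-I$, contrary to Lemma \ref{noconv}. So each component of $\widehat I$ is arcwise connected.

Mark all the $b_i$. If the component of $*$ contains an odd number of them, mark $*$ as well. By Lemma \ref{parity}, every component now has an even number of marked points. Join the marked points of each component by a finite tree, adding one arc at a time and stopping when it first hits the previous arcs. Pair up the marked points in each tree, and add the connecting paths mod $2$. In the resulting forest each $b_i$ has odd valence, and each vertex in $I$ has even valence. Deleting the points of $\widehat I-I$ leaves an even forest with at least one end at each $b_i$.
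\endproof

\begin{lemma}
\label{forest}
An even forest $T$ with $2n$ ends satisfies $M(T)\geq n-1$.
\end{lemma}

\startproof
We use induction on $n$, and we may assume $n\geq2$. It suffices to find an even forest $T'\subset T$ with $2n-2$ ends such that some rectangle of $T-T'$ is congruent to a different rectangle of $T$. For then $M(T)\geq M(T')+1$.

Suppose that $T$ has a vertex of valence at least $4$, and let $V$ be an outermost such vertex. At least three of the branches at $V$ are unbranched rays. Lift the component of $V$ to $\widetilde I$. Two of these rays go to the same axis, so together with $V$ they form a null bridge. By Theorem \ref{bridge}, this bridge contains two distinct congruent rectangles. At least one of them is not $V$. We get $T'$ by deleting the two rays and keeping $V$.

Otherwise $T$ consists of $n$ disjoint bridges. If $Z$ is not injective on one of them, delete that one. If $Z$ is injective on all of them, choose any two. By Theorem \ref{bridge}, both are hyperbolic and their shape curves cut off regions of equal area. Both regions contain all points of the quadrant near the origin. If the shape curves were disjoint, one region would properly contain the other and have larger area. So the curves meet, and we get $T'$ by deleting one of these two bridges.
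\endproof

\noindent
{\bf Proof of Theorem \ref{main}:\/}
There is nothing to prove if $M(\gamma)=\infty$. Otherwise Lemmas \ref{exists} and \ref{forest} give $M(\gamma)\geq r/2-1$ whenever there are $r$ disjoint stable disks.
\endproof

\noindent
{\bf Proof of Corollary \ref{extrema}:\/}
At a diameter the mixed partial of $\delta$ is $\pm2$. So $\delta=\pm x^2+g(y)$ in suitable local coordinates. The index is therefore $1$ at a local extremum, and $0$ or $-1$ at any other diameter. The gradient of $\delta$ is transverse to the boundary of the M\"obius band $\{\delta\geq\epsilon\}$ for small $\epsilon$, so the indices add up to $0$. Hence $\Delta(\gamma)=2k$, and Theorem \ref{main} applies.
\endproof

\subsection{Sharpness}

Here we prove Theorem \ref{sharp}. Start with the triangle whose vertices are $(0,0)$, $(5,1)$ and $(10,0)$. On its left edge choose $k$ disjoint segments, each of horizontal extent less than $0.1$, at heights in $(0.4,0.5)$. If such a segment rises by $3h$, replace it by a zigzag with slopes $\pm1/3$ that rises by $2h$, falls by $h$, and rises by $2h$. The zigzag has the same endpoints and the same range of heights as the segment. The resulting polygon $P$ consists of its base and the graph of a function $g$.

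All slopes of $g$ are less than $1$ in absolute value, so the graph contains no right triangle. Hence an inscribed rectangle has two vertices on the graph and two on the base. The latter two are adjacent, since $P$ lies in the upper half plane. So the inscribed rectangles correspond to pairs $x<x'$ with $g(x)=g(x')=y>0$. Such a rectangle has width $x'-x$ and height $y$.

Suppose that two congruent rectangles have different heights $y$ and $y'$. Then their widths are $y'$ and $y$, which are at most $1$. A rectangle of width at most $1$ either has height at least $0.9$, or has width less than $0.1$ and height in $(0.4,0.5)$. All these heights exceed $0.4$, so the second kind cannot occur in our pair. Therefore $y'=10(1-y)$ and $y=10(1-y')$. This gives $y=y'$, a contradiction.

So congruent rectangles have the same height. The equation $g(x)=y$ has more than two solutions only at the heights of the falling part of a zigzag. At the two extreme heights of this part there are three solutions, and their differences are distinct. In between there are four solutions $x_1<x_2<x_3<x_4$, with $x_3-x_1<0.1$ and $x_4-x_3>5$. The only possible coincidence is
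$$x_2-x_1=x_3-x_2 .$$
As $y$ increases, the left side decreases linearly to $0$ and the right side increases linearly from $0$. So each zigzag gives exactly one coincidence, and $M(P)=k$.

The base is a diameter of index $\pm1$. So are the vertical chords below the $2k+1$ interior local extrema of $g$. Hence $\Delta(P)\geq2k+2$, and Theorem \ref{main} forces equality. The same argument applies after any sufficiently small perturbation of the vertices of $P$. This completes the proof.

\newpage

\section{References}

[{\bf AI\/}] T. Asano and Y. Ike, {\it The rectifiable rectangular peg problem\/}, arXiv:2412.21057
\newline
\newline
[{\bf GL1\/}] J. E. Greene and A. Lobb, {\it The rectangular peg problem\/}, Ann. of Math. {\bf 194} (2021), 509--517
\newline
\newline
[{\bf GL2\/}] J. E. Greene and A. Lobb, {\it Jordan curves inscribe a positive measure of rectangles\/}, arXiv:2604.17116 (2026)
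\newline
\newline
[{\bf M\/}] B. Matschke, {\it A survey on the square peg problem\/}, Notices Amer. Math. Soc. {\bf 61} (2014), 346--352
\newline
\newline
[{\bf N\/}] S. B. Nadler, Jr., {\it Continuum Theory: An Introduction\/}, Marcel Dekker (1992)
\newline
\newline
[{\bf PP\/}] J. V. Pereira and L. Pirio, {\it An invitation to web geometry\/}, arXiv:1107.0595
\newline
\newline
[{\bf S1\/}] R. E. Schwartz, {\it Rectangle sweepouts and coincidences\/}, arXiv:1809.03070 (2018)
\newline
\newline
[{\bf S2\/}] R. E. Schwartz, {\it Inscribed rectangle coincidences\/}, Advances in Geometry {\bf 21} (2021)
\newline
\newline
[{\bf S3\/}] R. E. Schwartz, {\it A trichotomy for rectangles inscribed in Jordan loops\/}, arXiv:1804.00740
\newline
\newline
[{\bf T\/}] T. Tao, {\it An integration approach to the Toeplitz square peg problem\/}, Forum Math. Sigma {\bf 5} (2017), e30

\end{document}
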